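# Sharp Bernstein–von Mises thresholds for sparse regression with unknown symmetric errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chae, Lin and Dunson proved a Bernstein–von Mises (BvM) theorem and selection consistency for sparse regression with a Dirichlet mixture prior on the error density, for sparsity $s_0$ up to about $n^{1/6}$. We determine the correct ranges for the same model and prior. Suppose the nonzero coefficients exceed a constant times $\sqrt{\log p/n}$. Then selection is consistent and credible intervals have asymptotically exact coverage for $s_0$ up to $n/\mathrm{polylog}\,n$. In that range, for non-Gaussian errors, the BvM theorem holds if and only if $s_0^2=o(n)$. With no signal condition and $p$ polynomial in $n$, the BvM theorem holds when $s_0^5(\log p)^3=o(n^2)$, and this condition is also sharp.

## 1. Setting and results

### 1.1 Model and prior

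We use the setting of [1]. We observe $Y=X\theta_0+\varepsilon$, where $X$ is a fixed $n\times p$ matrix and the $\varepsilon_i$ are i.i.d. with density $\eta_0$. Write $S_\theta$ for the support of $\theta$, and put $S_0=S_{\theta_0}$, $s_0=|S_0|\ge1$ and $\ell=\log n$.

Let $\phi_\sigma$ be the $N(0,\sigma^2)$ density. Let $\mathcal H$ be the convex class of densities
$$\eta(y)=\int\tfrac12\{\phi_\sigma(y-\mu)+\phi_\sigma(y+\mu)\}\,dF(\mu,\sigma),$$
where $F$ is a probability measure on $[-M,M]\times[\sigma_1,\sigma_2]$ and $\sigma_1>0$. Under the prior $\Pi_{\mathcal H}$, $F$ is a Dirichlet process whose base measure has a positive continuous density on this rectangle.

Independently, the prior on $\theta$ draws a size from $\pi_p$, a uniformly random support of that size, and i.i.d. coefficients with density $\frac\lambda2e^{-\lambda|t|}$.

Put $\bar s=\lceil K(s_0+\ell^2/\log p)\rceil$, where $K$ is a sufficiently large constant, fixed in Lemma 4. We assume throughout, with fixed positive constants:

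* **(A1)** $\eta_0\in\mathcal H$ is fixed, $p\ge n^\alpha$, and $|X_{ij}|\le L$.
* **(A2)** $A_1p^{-A_3}\le\pi_p(s)/\pi_p(s-1)\le A_2p^{-A_4}$ for $1\le s\le p$. Also $\lambda\ge\sqrt n/p$, $\lambda|\theta_0|_1=O(s_0\log p)$, and $\lambda\bar s\sqrt{\log p/n}\to0$.
* **(A3)** $|X\beta|^2\ge\kappa n|\beta|^2$ whenever $|S_\beta|\le2\bar s$.

These are the hypotheses of [1, Theorem 3.5] without its dimension condition. There, $2\bar s$ is replaced by $s_n\asymp s_0\vee\ell^2$, which is of no smaller order.

### 1.2 Previous results

Chae, Lin and Dunson [1, Theorems 3.5 and 3.6] prove the BvM theorem when $(s_n\log p)^6=O(n^{1-\xi})$ for some $\xi>0$. For selection consistency they also require $A_4$ to be large and the nonzero coefficients to be at least of order $\sqrt{s_n\log p/n}$.

These statements are from the arXiv text. I have not seen the revised journal version. According to [2, §3.1], it assumes $s_n^2\log p=o(n)$ already for contraction of $\theta$.

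Lee, Chae and Lin [2] treat Hölder error densities under a condition at least as strong as $s_n^6(\log p)^{11}=o(n^{1-\xi})$. That larger class of densities is not covered here.

More is known for parametric likelihoods. Gaussian errors are treated in [3, 4]. For generalized linear models of dimension $d$, without selection, Katsevich [5] proves a BvM theorem when $d^2\ll n$. For sparse logistic regression, [6] obtains selection consistency when $s_0^3\log p=o(n)$. Li and Lu [7] obtain an oracle BvM theorem under conditions that include $s_0^2\log p=o(n)$.

### 1.3 New results

Let $\psi=-\eta_0'/\eta_0$ and $I=E\psi(\varepsilon_1)^2=E\psi'(\varepsilon_1)$. Scalar functions act on vectors coordinatewise, and $\eta^n(y)=\prod_i\eta(y_i)$. Let $H_S$ be the orthogonal projection onto the column span of $X_S$. Let $d(\eta)^2=\int(\sqrt\eta-\sqrt{\eta_0})^2$. We compare the posterior with three laws.

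* The **Pitman law** $\mathcal P$ has $\theta_{S_0^c}=0$, and $\theta_{S_0}$ has density proportional to $\eta_0^n(Y-X\theta)$. It is the flat-prior posterior of an oracle who knows $S_0$ and $\eta_0$.
* $\Pi^\varepsilon(d\eta)\propto\eta^n(\varepsilon)\Pi_{\mathcal H}(d\eta)$ is the posterior of an oracle who observes the errors.
* Under $\mathcal N_S$, $\theta_{S^c}=0$ and
$$\theta_S\sim N\Big((X_S^TX_S)^{-1}X_S^T\{X\theta_0+\psi(\varepsilon)/I\},\ (IX_S^TX_S)^{-1}\Big).$$
If $X_S$ is rank deficient, $\mathcal N_S$ is arbitrary.

For $S\supseteq S_0$, and for orthogonal designs, $\mathcal N_S$ is the Gaussian law of [1]. Otherwise its centre contains the omitted-variable term $(X_S^TX_S)^{-1}X_S^TX_{S^c}\theta_{0,S^c}$. The likelihood expansion in [1] also produces this term, although the formula displayed there omits it.

Below, $c_0$ is a sufficiently large absolute constant. Limits of random quantities are in probability.

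**Theorem 1 (oracle behaviour at nearly linear sparsity).** Assume $s_0\le n/(\log n)^{c_0}$.

(a) $d_{TV}\big(\Pi(\cdot\mid Y,S_\theta\supseteq S_0),\ \mathcal P\otimes\Pi^\varepsilon\big)\to0$. In particular, $\Pi(S_\theta\supsetneq S_0\mid Y)\to0$ for every $A_4>0$.

(b) Suppose also that, for a sufficiently large constant $K_0$,
$$\min_{j\in S_0}|\theta_{0j}|\ge K_0\sqrt{\log p/n}.\tag{1}$$
Then $d_{TV}\big(\Pi(\cdot\mid Y),\ \mathcal P\otimes\Pi^\varepsilon\big)\to0$. Consequently:

* $\Pi(S_\theta=S_0\mid Y)\to1$.
* $\Pi(d(\eta)>C\log n/\sqrt n\mid Y)\to0$ for a constant $C$.
* For any deterministic $v=v_n$ with $v_{S_0}\ne0$, $\Pi(v^T\theta\le v^T\theta_0\mid Y)$ converges in law to the uniform distribution on $(0,1)$. So quantile credible intervals for $v^T\theta$ have asymptotically exact coverage.

Since (A3) forces $s_0\le n$, the sparsity range is optimal up to logarithmic factors.

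**Theorem 2 (exact BvM threshold).** Suppose $\eta_0$ is not Gaussian.

(a) Let $X_{S_0}$ be any matrix of full column rank, and put $\Lambda=\sum_i(H_{S_0})_{ii}^2$. For every $n$, with $c,C>0$ depending only on $\eta_0$,
$$c\min(1,\Lambda)\le E\,d_{TV}(\mathcal P,\mathcal N_{S_0})\le C\sqrt\Lambda .$$

(b) Under the hypotheses of Theorem 1(b),
$$d_{TV}\big(\Pi(\theta\in\cdot\mid Y),\ \mathcal N_{S_0}\big)\to0\quad\Longleftrightarrow\quad s_0^2/n\to0 .$$

If $\eta_0$ is Gaussian, then $\mathcal P=\mathcal N_{S_0}$, and Theorem 1(b) gives the BvM theorem throughout its range.

**Theorem 3 (no signal condition).** Let $w_S=\Pi(S_\theta=S\mid Y)$. Assume $(s_0\log p)^2\le n/(\log n)^{c_0}$.

(a) If $s_0^5(\log p)^3=o(n^2)$, then $d_{TV}\big(\Pi(\theta\in\cdot\mid Y),\ \sum_Sw_S\mathcal N_S\big)\to0$.

(b) This conclusion can fail when $s_0^5(\log p)^3\asymp n^2$, even for an orthogonal design.

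The proof of Theorem 1 uses no quadratic expansion of the likelihood. It rests on translation invariance, which goes back to Fisher and Pitman [8] and was used for Bayes factors in [9]. A concentration estimate, Lemma 6, then removes the effect of the unknown density.

## 2. Preliminaries

Constants $c,C$ do not depend on $n$, on $\eta\in\mathcal H$, or on the model $S$. We write $A\preceq B$ if $A\le C\ell^{c}B$ with an absolute exponent that does not depend on $c_0$. Except in Theorem 2(a), $n$ is taken large. "With high probability" means with probability tending to one. $P_\eta$ is the law with density $\eta^n$, and $\|Z\|_m=(E|Z|^m)^{1/m}$.

Besides symmetrization, Dudley's entropy bound and Pinsker's inequality, we use the following standard results [12–14].

* **Khintchine–Kahane.** For independent random signs $e_i$, vectors $v_i$ and $m\ge2$, $\|\sum e_iv_i\|_m\le C\sqrt m\,(\sum|v_i|^2)^{1/2}$.
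* **Maurey–Pisier.** Under the standard Gaussian law, $\|G-EG\|_m\le C\sqrt m\,\|\nabla G\|_m$ for $m\ge2$.
* **Log-Sobolev and Herbst.** Let $N$ be a Gaussian law with variance $1/I$ in every direction, possibly conditioned on a convex set. Then $\mathrm{KL}(Q\|N)\le(2I)^{-1}E_Q|\nabla\log(dQ/dN)|^2$. Also $\log E_Ne^{R-E_NR}\le\zeta^2/(2I)$ for $\zeta$-Lipschitz $R$.

**Lemma 1.** Uniformly in $\eta\in\mathcal H$:

(a) $ce^{-Cy^2}\le\eta(y)\le Ce^{-cy^2}$. For every orthogonal projection $H$,
$$P_\eta\{|Hy|^2>C(\operatorname{rank}H+t)\}\le e^{-t},\qquad P_\eta\{|Hy|_\infty>t\}\le2n\,e^{-ct^2/\max_iH_{ii}}.$$
Both tail bounds also hold with $\psi(\varepsilon)$ in place of $y$.

(b) For real $y$, $\log\eta$ is holomorphic on $|w-y|\le c/(1+|y|)$, and $|\log\eta(w)-\log\eta(y)|\le1$ there. Hence $|(\log\eta)^{(k)}(y)|\le C_k(1+|y|)^k$ for $k\ge1$.

(c) $(\log\eta)''\ge-\sigma_1^{-2}$. Hence $\eta^n(y+v)+\eta^n(y-v)\ge2\eta^n(y)e^{-|v|^2/(2\sigma_1^2)}$.

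(d) Under $P_\eta$, $\|G-EG\|_m\le C\sqrt m\,\|\nabla G\|_m$ for smooth $G$ and $m\ge2$.

*Proof.* (b) On the stated disc, every ratio $\phi_\sigma(w-\mu)/\phi_\sigma(y-\mu)$ is within $1/2$ of $1$. So is their weighted average $\eta(w)/\eta(y)$. Cauchy's estimates give the derivative bounds.

(a) The density bounds hold for each component. Thus $\eta$ is symmetric and sub-Gaussian, and by (b) so is the law of $\psi(\varepsilon_1)$. The tail bounds follow from union bounds over a $1/2$-net of the unit sphere in the range of $H$, and over the coordinates.

(c) The function $e^{y^2/(2\sigma_1^2)}\eta(y)$ is a mixture of log-convex functions, so it is log-convex.

(d) Let $y=Q(x)$ be the increasing map that sends $N(0,1)$ to $\eta$. It is odd. For $x\ge0$, Mills' inequalities, applied to each component, give
$$\frac{c\,\phi_1(x)}{1+x}\le\int_x^\infty\phi_1=\int_y^\infty\eta\le\frac{C\eta(y)}{1+y}.$$
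Also $e^{-x^2/2}\ge\int_y^\infty\eta\ge ce^{-C(1+y)^2}$, so $1+x\le C(1+y)$. Thus $Q'(x)=\phi_1(x)/\eta(y)\le C$. Apply Maurey–Pisier to $G\circ Q$. ∎

Fix $T=C\sqrt\ell$ so large that every $\eta\in\mathcal H$ satisfies $P_\eta(|y_1|>T-1)\le n^{-2}$ and $(1+|y|)^8\eta(y)\le1/n$ for $|y|\ge T$. Put
$$f_\eta=\log(\eta/\eta_0),\qquad D_\eta(y)=\sum_if_\eta(y_i).$$
The next lemma is a variant of the moment matching in [10].

**Lemma 2.** There is a set $\mathcal G\subset\mathcal H$ with $\log|\mathcal G|\le C\ell^2$ such that each $\eta\in\mathcal H$ has an approximant $\bar\eta\in\mathcal G$ with
$$\sup_{[-T,T]}|f_\eta-f_{\bar\eta}|\le Cn^{-2},\qquad|d(\eta)-d(\bar\eta)|\le C/n.\tag{2}$$
Moreover, for a constant $C_1$, with high probability,
$$\int e^{D_\eta(\varepsilon)}\Pi_{\mathcal H}(d\eta)\ge e^{-C_1\ell^2},\qquad D_\eta(\varepsilon)\le C_1\ell^2-nd(\eta)^2\ \text{ for all }\eta\in\mathcal H.\tag{3}$$

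*Proof.* On $[-T,T]$, every $\eta$ is at least $n^{-b}$ for a constant $b$. Truncating the exponential series approximates $\phi_\sigma(y-\mu)$ there within $n^{-b-2}$ by a polynomial in $y$ of degree $O(\ell)$. Its coefficients are continuous in $(\mu,\sigma)$.

By Carathéodory's theorem, any $F$ can be replaced by a measure with $N=O(\ell)$ atoms that gives these coefficients the same means. Round its atoms and weights to a grid of mesh $n^{-b-3}$. This gives $\mathcal G$ and the first bound in (2). The second bound follows from the first and the choice of $T$.

Apply the same discretization to $\eta_0$, and use the stick-breaking representation of the Dirichlet process. Require the first $N$ atoms and stick fractions to be within $n^{-b-3}$ of those of the discrete measure, whose last stick fraction is $1$. These $2N$ events are independent, and each has probability at least $n^{-C}$. Together they imply $\sup_{[-T,T]}|f_\eta|\le Cn^{-2}$. Since $|\varepsilon|_\infty\le T$ with high probability, the first part of (3) follows.

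Finally, $Ee^{D_{\bar\eta}(\varepsilon)/2}\le e^{-nd(\bar\eta)^2/2}$. Markov's inequality, a union bound over $\mathcal G$, and (2) give the second part. ∎

**Lemma 3.** Let $\tau=1/\ell$ and $F_\eta(y)=\sup_{|t|\le\tau}\{|f_\eta'(y+t)|+|f_\eta''(y+t)|\}$. Then $F_\eta(y)\le C(1+y^2)$, and
$$F_\eta(y)^2(\eta+\eta_0)(y)\preceq\{d(\eta)^2+n^{-1}\}(1+|y|)^{-4}.$$

*Proof.* Lemma 1(b) gives the first bound. For $|y|>T$, the second follows from the first and the choice of $T$.

Let $|y|\le T$, $J=[y-\tau,y+\tau]$ and $f=f_\eta$. On $J$ we have $|f|\le C\ell$, so
$$(\sqrt\eta-\sqrt{\eta_0})^2=\max(\eta,\eta_0)(1-e^{-|f|/2})^2\ge c\,\ell^{-2}(\eta+\eta_0)f^2.$$
By Lemma 1(b), $\eta+\eta_0$ varies by a bounded factor on $J$. Therefore $(\eta+\eta_0)(y)\int_Jf^2\preceq d(\eta)^2$.

The function $f-f(y)$ is holomorphic and bounded by $2$ on the disc of radius $4\tau$ about $y$. Hence the Taylor polynomial $P$ of $f$ of degree $m=\lceil3\ell\rceil$ satisfies $\sup_J|(f-P)^{(k)}|\le1/n$ for $k\le2$. The Markov and Nikolskii inequalities for polynomials give
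$$\sup_J|P^{(k)}|\le(m^2/\tau)^k(m+1)(2\tau)^{-1/2}\|P\|_{L^2(J)}.$$
So $F_\eta(y)^2\preceq\int_Jf^2+n^{-2}$. Since $(1+|y|)^4\preceq1$, the claim follows. ∎

## 3. Localization

From now on, write
$$u=X(\theta-\theta_0),\qquad\varepsilon'=Y-X\theta=\varepsilon-u,\qquad\Theta(t)=\{\theta:|S_\theta|\le\bar s,\ |u|\le t\}.$$

**Lemma 4.** Let $r^2=C_r\bar s\log p$. If $K$ and $C_r$ are sufficiently large, then
$$\Pi(\theta\notin\Theta(r/2)\mid Y)\big/\Pi(S_\theta=S_0\mid Y)\to0.$$

*Proof.* We integrate $\eta^n(\varepsilon')/\eta_0^n(\varepsilon)$ against the prior over three sets.

In model $S_0$, the box $|\theta-\theta_0|_\infty\le1/(p\sqrt n)$ is symmetric about $\theta_0$, and $|u|\le L$ on it. By Lemma 1(c), (A2) and (3), its contribution is, with high probability, at least
$$c\,\pi_p(s_0)\,p^{-3s_0}e^{-\lambda|\theta_0|_1-C_1\ell^2}\ge e^{-C(s_0\log p+\ell^2)}\ge p^{-C\bar s/K}.$$
Here $C$ does not depend on $K$.

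The expected contribution of $\{|S_\theta|>\bar s\}$ is its prior mass, which is at most $p^{-A_4\bar s/2}$. This is negligible for large $K$.

By Lemma 1(a), the event $\{\max_{|S|\le2\bar s}|H_S\varepsilon|\le r/4\}$ has high probability. Suppose $|S_\theta|\le\bar s$ and $|u|>r/2$. The expectation of $\eta^n(\varepsilon-u)/\eta_0^n(\varepsilon)$ over this event is at most
$$P_\eta\{\langle y,u\rangle\le-|u|^2/2\}\le e^{-cr^2}.$$
Markov's inequality finishes the proof. ∎

On $\Theta(r)$, (A2) and (A3) give $\lambda|\theta-\theta_0|_1\to0$ uniformly. Up to a uniform factor $1+o(1)$, the prior on $\Theta(r)$ is therefore proportional to
$$\omega(d\theta)=\sum_{|S|\le\bar s}\omega_S\,d\theta_S\,\delta_0(d\theta_{S^c}),\qquad\omega_S\propto\pi_p(|S|)\binom p{|S|}^{-1}\Big(\frac\lambda2\Big)^{|S|},\qquad\omega_{S_0}=1.$$
Assumption (A2) implies $\bar s=o(p)$. So for $j\in S$ and $|S|\le\bar s$,
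$$c\sqrt n\,p^{-A_3-2}\le\omega_S/\omega_{S\setminus\{j\}}\le C\bar s\lambda\,p^{-A_4-1}.\tag{4}$$

Put $h=2L^2\bar s/(\kappa n)$, and note that $h\ge1/n$. For $|S_\beta|\le2\bar s$, (A3) gives
$$|X\beta|_\infty\le L|\beta|_1\le\sqrt h\,|X\beta|.\tag{5}$$
In particular, $(H_S)_{ii}\le h$ whenever $|S|\le2\bar s$.

## 4. Proof of Theorem 1

### 4.1 Invariance

For $S'\subseteq S_0$, put $q_{S'}(y)=\int\eta_0^n(y-X_{S'}\beta)\,d\beta$, with $q_\emptyset=\eta_0^n$. This function is invariant under translation by the column span of $X_{S'}$. Fubini's theorem therefore gives, for $g\ge0$,
$$E\,\frac{\int g(\varepsilon-X_{S'}\beta)\,d\beta}{q_{S'}(\varepsilon)}=\int g(y)\frac{\int\eta_0^n(y+X_{S'}\beta)\,d\beta}{q_{S'}(y)}\,dy=\int g.\tag{6}$$

If $\theta$ is drawn from $\mathcal P$, then $\varepsilon'$ has density proportional to $\eta_0^n$ on the coset $\varepsilon+\operatorname{range}H_{S_0}$. This gives the Fisher–Pitman property:

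> **(FP)** When $\theta\sim\mathcal P$, the vectors $\varepsilon$ and $\varepsilon'$ are conditionally i.i.d. given $\varepsilon^\perp=\varepsilon-H_{S_0}\varepsilon$.

We prove both parts of the theorem together. For (a), let $\mathcal M=\{S\supseteq S_0:|S|\le\bar s\}$. For (b), let $\mathcal M=\{S:|S|\le\bar s\}$. Put $k_S=|S\triangle S_0|$. At most $p^k$ models have $k_S=k$. For Borel $A\subseteq\mathbb R^n$, define
$$\mathcal L_{S,\eta}(A)=\frac{\omega_S}{q_{S_0}(\varepsilon)}\int(1_A\eta^n)(Y-X_S\beta)\,d\beta.$$

**Lemma 5.** There is an event $\mathcal E$ of high probability such that, for all $S\in\mathcal M$, $\eta\in\mathcal H$ and deterministic $A$,
$$E[1_{\mathcal E}\,\mathcal L_{S,\eta}(A)]\le Cp^{-(1+A_4/2)k_S}P_\eta(A)^{1/2}.$$

*Proof.* For $S=S_0$ this follows from (6). Otherwise put
$$S'=S\cap S_0,\quad a=|S\setminus S_0|,\quad b=|S_0\setminus S|,\quad k=a+b,\quad\Gamma=H_{S\cup S_0}-H_{S'}.$$
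The projection $\Gamma$ has rank $k$. Let $\rho=C_2\sqrt{k\log p}$, and let $\mathcal E$ be the event that $|\Gamma\varepsilon|\le\rho$ for every $S\in\mathcal M$. By Lemma 1(a), $\mathcal E$ has high probability for large $C_2$.

Apply Lemma 1(c) on a box of half-width $1/(p\sqrt n)$ in the coordinates $S_0\setminus S$. This gives
$$q_{S_0}(\varepsilon)\ge c\,(p\sqrt n)^{-b}q_{S'}(\varepsilon).$$
For $\gamma\in\mathbb R^a$, put $w(\gamma)=X_{S_0\setminus S}\theta_{0,S_0\setminus S}-X_{S\setminus S_0}\gamma$. Since $\Gamma X_{S'}=0$, we can use (6) with $g(y)=1\{|\Gamma y|\le\rho\}(1_A\eta^n)(y+w(\gamma))$. We obtain
$$E[1_{\mathcal E}\mathcal L_{S,\eta}(A)]\le C\omega_S(p\sqrt n)^b\int P_\eta\{y\in A,\ |\Gamma(y-w(\gamma))|\le\rho\}\,d\gamma.$$

By (A3), $|\Gamma X_{S\triangle S_0}\beta|\ge\sqrt{\kappa n}\,|\beta|$ for all $\beta$. For fixed $y$, the admissible $\gamma$ therefore form a set of diameter at most $2\rho/\sqrt{\kappa n}$. Its volume is at most $(C\rho/\sqrt{an})^a\le C^k(\log p/n)^{a/2}$, read as $1$ if $a=0$. The set is empty unless
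$$|\Gamma y|\ge t_S:=\sqrt{\kappa n}\,|\theta_{0,S_0\setminus S}|-\rho.$$
Bound $\omega_S$ by (4), first deleting $b$ coordinates from $S_0$ and then adding $a$. Since $\lambda\bar s\sqrt{\log p/n}\to0$, we get
$$E[1_{\mathcal E}\mathcal L_{S,\eta}(A)]\le Cp^{(A_3+4)b-(A_4+1)a}\,P_\eta(A\cap\{|\Gamma y|\ge t_S\}).$$

If $A_4a/2\ge(A_3+5+A_4/2)b$, the exponent is at most $-(1+A_4/2)k$, and the lemma follows. This covers every model in part (a).

Otherwise $k\le C_3b$, and (1) gives $t_S\ge(K_0\sqrt{\kappa/C_3}-C_2)\sqrt{k\log p}$. For large $K_0$, Lemma 1(a) yields $P_\eta(|\Gamma y|\ge t_S)\le p^{-2(A_3+A_4+5)k}$. The Cauchy–Schwarz inequality finishes the proof. ∎

### 4.2 Replacing residuals by errors

**Lemma 6.** Let $H$ be an orthogonal projection with $\max_iH_{ii}\le h$, where $1/n\le h\le\ell^{-6}$. Put
$$G(y)=G_{\eta,H}(y)=D_\eta(y)-D_\eta(y-Hy).$$
For every constant $C_*$ there is $\zeta_n\preceq\sqrt h$, not depending on $\eta$ or $H$, such that the set
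$$A_{\eta,H}=\big\{y:|G(y)-EG(\varepsilon)|>\zeta_n(1+nd(\eta)^2)\big\}$$
has probability at most $e^{-C_*\ell^2}$ under both $P_{\eta_0}$ and $P_\eta$.

*Proof.* Write $f=f_\eta$, $d=d(\eta)$ and $m=\lceil C_*\ell^2\rceil$. Let $\eta_t=(1-t)\eta_0+t\eta\in\mathcal H$. Expectations $E_t$ and all norms refer to $P_{\eta_t}$, and the bounds are uniform in $t\in[0,1]$.

*A moment bound.* Let $Z=\sum Z_i$ be a sum of independent nonnegative variables. Multiply $Z^{m-1}\le(Z-Z_i)^{m-1}+mZ_iZ^{m-2}$ by $Z_i$, sum over $i$, take expectations, and apply Hölder's inequality. This gives $\|Z\|_m\le EZ+m\|\max_iZ_i\|_m$. Take $Z_i=F_\eta(y_i)^2$ and $N=Z^{1/2}$. By Lemma 3,
$$\|N\|_{2m}\preceq1+\sqrt n\,d.$$

*The gradient.* We have $\nabla G=Hf'(y)+(\mathrm{Id}-H)\{f'(y)-f'(y-Hy)\}$.

The function $f'$ is odd. Conditioning on the $|y_i|$ and applying Khintchine–Kahane gives $\|Hf'(y)\|_m\le C\sqrt{mh}\,\|N\|_m$.

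On $\{|Hy|_\infty\le\tau\}$, the second term of $\nabla G$ has length at most $|Hy|_\infty N$. By Lemma 1(a), $\||Hy|_\infty\|_{2m}\preceq\sqrt h$. The complementary event has probability at most $2ne^{-c\ell^4}\le n^{-6m}$. On it, the second term has length at most $C(\sqrt n+|y|)$, so it contributes $\preceq n^{-5/2}$ to the $L^m$ norm. Lemma 1(d) now gives
$$\|G-E_tG\|_m\preceq\sqrt h\,(1+\sqrt n\,d).\tag{7}$$

*The means.* Differentiating the product density gives
$$\frac d{dt}E_tG=\operatorname{Cov}_t\Big(G,\ \sum_i\frac{\eta-\eta_0}{\eta_t}(y_i)\Big).$$
Since $(\sqrt\eta+\sqrt{\eta_0})^2\le\eta_t/\{t(1-t)\}$, the sum has variance at most $nd^2/\{t(1-t)\}$. Integrating over $t$ and using (7),
$$|E_1G-E_0G|\preceq\sqrt h\,(1+\sqrt n\,d)\sqrt n\,d.$$
Combine this with (7) at $t=0,1$ and Markov's inequality for the $m$th moment. ∎

### 4.3 Conclusion

For large $c_0$, Lemma 6 applies to every $H=H_{S\cup S_0}$ with $S\in\mathcal M$, and $\zeta_n\to0$. Choose a large constant $C_4$, and then a large $C_*$. Call $S\in\mathcal M$ *near* if $k_S\log p\le C_4\ell^2$.

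We first show that, with high probability, uniformly over near $S$ and all $\eta$,
$$|G_{\eta,H}(\varepsilon)-EG_{\eta,H}(\varepsilon)|\le o(1)(1+nd(\eta)^2),\qquad H=H_{S\cup S_0}.\tag{8}$$
There are at most $2e^{C_4\ell^2}$ near models, so for $\eta\in\mathcal G$ this is a union bound.

By Lemma 1(a), with high probability $|\varepsilon|_\infty\le T-1$ and $|H\varepsilon|_\infty\le1$ for every near $S$. On that event, (2) gives $|G_{\eta,H}(\varepsilon)-G_{\bar\eta,H}(\varepsilon)|\le C/n$. That event also intersects $\{\varepsilon\notin A_{\eta,H}\cup A_{\bar\eta,H}\}$. Hence the two means differ by at most $C\zeta_n(1+nd(\eta)^2)+C/n$. This proves (8) for all $\eta$.

On $\{S_\theta\in\mathcal M\}$, define the measures
$$\nu_0(d\theta)=\frac{\eta_0^n(\varepsilon')\,\omega(d\theta)}{q_{S_0}(\varepsilon)},\qquad\nu_1=e^{D_\eta(\varepsilon')}\,\nu_0\otimes\Pi_{\mathcal H},\qquad\nu_2=e^{D_\eta(\varepsilon)}\,\nu_0\otimes\Pi_{\mathcal H}.$$
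On model $S_0$, $\nu_0$ equals $\mathcal P$. By Lemma 5, its remaining mass is $O_P(p^{-A_4/2})$. So the normalization of $\nu_2$ is within $o_P(1)$ of $\mathcal P\otimes\Pi^\varepsilon$. By (3), with high probability, $\nu_2$ has total mass at least $e^{-C_1\ell^2}$ and $\nu_2\le e^{C_1\ell^2}\nu_0\otimes\Pi_{\mathcal H}$.

We now remove three sets, each of mass $o_P(e^{-C_1\ell^2})$ under both $\nu_1$ and $\nu_2$.

1. *$S_\theta$ is not near.* By Lemma 5, this set has mass $O_P(e^{-A_4C_4\ell^2/2})$ under both $\nu_1$ and $\nu_0\otimes\Pi_{\mathcal H}$.

2. *$\varepsilon'\in A_{\eta,H}$, where $H=H_{S_\theta\cup S_0}$.* Apply Lemma 5 with density $\eta$ and with density $\eta_0$, and integrate over $\Pi_{\mathcal H}$. By Lemma 6, this set has mass $O_P(e^{-C_*\ell^2/2})$ under both $\nu_1$ and $\nu_0\otimes\Pi_{\mathcal H}$.

3. *The remaining points with $nd(\eta)^2>C_4\ell^2$.* We have $\varepsilon'-H\varepsilon'=\varepsilon-H\varepsilon$. So outside the first two sets, (8) gives
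$$|D_\eta(\varepsilon')-D_\eta(\varepsilon)|=|G_{\eta,H}(\varepsilon')-G_{\eta,H}(\varepsilon)|\le o(1)(1+nd(\eta)^2).\tag{9}$$
By (3), both masses of the third set are $O_P(e^{(C_1-C_4/2)\ell^2})$.

On what is left, (9) is $\preceq\sqrt h$, which tends to zero for large $c_0$. Hence $d\nu_1/d\nu_2\to1$ uniformly there. So the normalization of $\nu_1$ is also within $o_P(1)$ of $\mathcal P\otimes\Pi^\varepsilon$.

By (FP), $E\int|u|^2d\mathcal P\le4E|H_{S_0}\varepsilon|^2\le Cs_0=o(r^2)$. Thus $\mathcal P(\Theta(r))\to1$. On $\Theta(r)\cap\{S_\theta\in\mathcal M\}$, the posterior is proportional to $(1+o(1))\nu_1$. Lemma 4 now gives both total variation statements.

Selection consistency is immediate, and the rate for $\eta$ follows from (3). For coverage, note that on model $S_0$ we have $v^T(\theta-\theta_0)=\langle w,\varepsilon-\varepsilon'\rangle$ for a nonzero $w\in\operatorname{range}H_{S_0}$. By (FP) and the probability integral transform, $\mathcal P(v^T\theta\le v^T\theta_0)$ is exactly uniform. ∎

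## 5. Proof of Theorem 2

Write $H=H_{S_0}$ and $V=\operatorname{range}H$. Put $\xi_i=\psi'(\varepsilon_i)-I$ and
$$\mathsf M=H\operatorname{diag}(\xi)H,\qquad W(y)=H\{\psi(y)-Iy\}.$$
The $\xi_i$ are centred, and each is an even function of $\varepsilon_i$. All integrations by parts below are justified by Lemma 1(a,b).

**Moment bounds.** Let $w=\varepsilon$ or $w=\psi(\varepsilon)$. The $k$th column of $\mathsf M$ is $\mathsf M_k=\sum_i\xi_iH_{ik}H_{\cdot i}$. Symmetrization and Khintchine–Kahane give $\|\mathsf M_k\|_8^2\le C\sum_iH_{ik}^2H_{ii}$. Conditioning on the $|\varepsilon_i|$ fixes $\mathsf M$ and leaves the signs of the $w_k$ independent. Hence
$$\|\mathsf Mw\|_4^2\le C\Big\|\sum_kw_k^2|\mathsf M_k|^2\Big\|_2\le C\sum_k\|\mathsf M_k\|_8^2\le C\Lambda.\tag{10}$$

Put $v=H\varepsilon$, so that $\|v_i\|_m\le C_m\sqrt{H_{ii}}$. Taylor's theorem gives
$$W(\varepsilon)-W(\varepsilon^\perp)=\mathsf M\varepsilon+H\varrho,\qquad|\varrho_i|\le C(1+|\varepsilon_i|+|v_i|)^3v_i^2.$$
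Here $\|\varrho\|_4^2\le\sum_i\|\varrho_i\|_4^2\le C\Lambda$. By (FP), when $\theta\sim\mathcal P$,
$$\|W(\varepsilon)-W(\varepsilon')\|_4\le2\|W(\varepsilon)-W(\varepsilon^\perp)\|_4\le C\sqrt\Lambda.\tag{11}$$

**Upper bound.** As in [5], we use the log-Sobolev inequality. Here (FP) makes localization unnecessary. Under $\mathcal N_{S_0}$, $u\sim N(H\psi(\varepsilon)/I,\ H/I)$. The gradient in $u\in V$ of $\log(d\mathcal P/d\mathcal N_{S_0})$ is
$$H\psi(\varepsilon')-H\psi(\varepsilon)+Iu=W(\varepsilon')-W(\varepsilon).$$
By (11), $E\,\mathrm{KL}(\mathcal P\|\mathcal N_{S_0})\le C\Lambda$. Pinsker's inequality gives the upper bound.

**Lower bound.** Define a $V$-valued function of $\varepsilon$ by
$$U=\mathsf M\psi(\varepsilon)-H\big(H_{kk}\psi''(\varepsilon_k)\big)_{k\le n}.$$
By (10), $\|U\|_4\le C\sqrt\Lambda$. Direct differentiation shows that
$$\eta_0^nU_j=-\sum_k\partial_k(\eta_0^n\mathsf M_{jk}).$$
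Each row of $\mathsf M$ lies in $V$, so the right side is a divergence along $V$. It integrates to zero on every coset of $V$, and therefore $E[U\mid\varepsilon^\perp]=0$. Integration by parts also gives
$$E\langle W(\varepsilon),U\rangle=E\sum_{j,k}\mathsf M_{jk}H_{jk}\xi_k=E\sum_{i,k}H_{ik}^2\xi_i\xi_k=\Lambda\,E\xi_1^2.$$
Since $\eta_0$ is not Gaussian, $E\xi_1^2>0$.

Let $\mathbb P$ and $\mathbb Q$ be the joint laws of $(\varepsilon,u)$ when $\theta\sim\mathcal P$ and $\theta\sim\mathcal N_{S_0}$ respectively. Then $d_{TV}(\mathbb P,\mathbb Q)=E\,d_{TV}(\mathcal P,\mathcal N_{S_0})$. Consider the statistic
$$Z=\langle H\psi(\varepsilon)-Iu,\ U\rangle=\langle W(\varepsilon)-W(\varepsilon'),U\rangle+\langle\psi(\varepsilon'),U\rangle.$$

Under $\mathbb Q$, $Z$ has mean zero and second moment $I\,E|U|^2\le C\Lambda$.

Under $\mathbb P$, condition on $\varepsilon$ and integrate by parts along $V$. The term $\langle\psi(\varepsilon'),U\rangle$ has conditional mean zero. Its conditional second moment is $E[\sum_i\psi'(\varepsilon_i')U_i^2\mid\varepsilon]\le|U|^2/\sigma_1^2$, by Lemma 1(c). By (FP), $E\langle W(\varepsilon'),U\rangle=0$. With (11), this gives
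$$E_{\mathbb P}Z=\Lambda\,E\xi_1^2,\qquad E_{\mathbb P}Z^2\le C(\Lambda+\Lambda^2).$$
By Cauchy–Schwarz,
$$(E_{\mathbb P}Z-E_{\mathbb Q}Z)^2\le2\,d_{TV}(\mathbb P,\mathbb Q)\,(E_{\mathbb P}Z^2+E_{\mathbb Q}Z^2).$$
Hence $d_{TV}(\mathbb P,\mathbb Q)\ge c\Lambda/(1+\Lambda)$, which proves (a).

For (b), we have $\sum_iH_{ii}=s_0$, and $H_{ii}\le L^2s_0/(\kappa n)$ as in (5). So $s_0^2/n\le\Lambda\le Cs_0^2/n$. Combine (a) with Theorem 1(b). ∎

## 6. Proof of Theorem 3

Let $\mathcal U=\{X\beta:|S_\beta|\le2\bar s,\ |X\beta|\le1\}$. By assumption, $r^2/\sqrt n\le C\ell^{-c_0/2}$. For large $c_0$, (5) therefore gives $|u|_\infty\le r\sqrt h\le\tau$ on $r\mathcal U$. In this section, suprema over $a,u$ range over $a\in\mathcal U$ and $u\in r\mathcal U$.

### 6.1 A chaining bound

The proof of the next lemma follows the method of Rudelson and Vershynin [11].

**Lemma 7.** Suppose $g(y,0)=0$ and $|g(y,t)-g(y,t')|\le C(1+y^2)|t-t'|$ for $|t|,|t'|\le1$. Then
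$$E\sup_{a,u}\Big|\sum_ia_i\{g(\varepsilon_i,u_i)-Eg(\varepsilon_i,u_i)\}\Big|\preceq r^2/\sqrt n.$$

*Proof.* By (5), $\mathcal U$ lies in the convex hull of the $2p$ vectors $\pm\sqrt h\,X_j/L$, whose entries are bounded by $\sqrt h$. Let $t\le\sqrt h$. By Hoeffding's inequality, each point of this hull is within $t$, in the supremum norm, of an average of $O(h\ell/t^2)$ vertices. This is Maurey's argument.

Together with the volume bound, it shows that the supremum-norm covering numbers of $\mathcal U$ satisfy
$$\log N(t)\le\min\{Ch\ell\log p/t^2,\ n\log(3/t)\}.$$
Splitting the integral at $t=1/n$ gives $\int_0^{\sqrt h}\sqrt{\log N(t)}\,dt\preceq\sqrt{h\log p}\le Cr/\sqrt n$.

Now symmetrize and condition on $\varepsilon$. The Euclidean increments of the vector $(a_ig(\varepsilon_i,u_i))_i$ are at most
$$C(1+|\varepsilon|_\infty^2)\,(r|a-a'|_\infty+|u-u'|_\infty).$$
Dudley's bound and $E|\varepsilon|_\infty^2\le C\ell$ finish the proof. ∎

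### 6.2 Integrating out the density

Put $J_\eta(u)=D_\eta(\varepsilon-u)-D_\eta(\varepsilon)$, so that $\nabla J_\eta(u)=-f_\eta'(\varepsilon-u)$. We claim that, for $\delta\ge n^{-1/2}$,
$$E\sup_{d(\eta)\le\delta}\ \sup_{a,u}|\langle a,\nabla J_\eta(u)\rangle|\preceq r\delta+r^2/\sqrt n.\tag{12}$$

Let $F=\sup_{d(\eta)\le\delta}F_\eta$. By Lemma 3, both $\int F\sqrt{\eta_0}$ and $EF(\varepsilon_1)$ are $\preceq\delta$. By Cauchy–Schwarz,
$$|\langle a,f_\eta'(\varepsilon-u)-f_\eta'(\varepsilon)\rangle|\le\sum_i|a_iu_i|F(\varepsilon_i)\le r\sup_{a\in\mathcal U}\sum_ia_i^2F(\varepsilon_i).$$
Lemma 7 with $g(y,t)=F(y)t$ shows that the expectation of the right side is $\preceq r\delta+r^2/\sqrt n$.

Next, $f_\eta'$ is odd, so $f_\eta'(\varepsilon)=\int_0^\infty f_\eta''(t)z(t)\,dt$ with $z_i(t)=\operatorname{sgn}(\varepsilon_i)1\{|\varepsilon_i|>t\}$. Condition on the $|\varepsilon_i|$ and apply the maximal inequality for random signs to the $2p$ vertices from Lemma 7. This gives
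$$E\sup_a|\langle a,z(t)\rangle|\le C\sqrt{nh\log p\;P(|\varepsilon_1|>t)}\le Cr\sqrt{\eta_0(t)}.$$
The last step uses the tail bound in the proof of Lemma 1(d). Integrating against $F(t)$ proves (12).

First use (12) with $\delta=\sqrt2$, which covers all of $\mathcal H$. With high probability, $|J_\eta(u)|\le B$ on $\mathcal H\times r\mathcal U$, for a deterministic $B\preceq r^2$.

Now set $n\delta^2=2B+3C_1\ell^2$, so that $\delta\preceq r/\sqrt n$. Given $\theta$, the posterior of $\eta$ is proportional to $e^{D_\eta(\varepsilon)+J_\eta(u)}\Pi_{\mathcal H}(d\eta)$. By (3), it gives $\{d(\eta)>\delta\}$ mass at most $e^{-C_1\ell^2}$, uniformly in $\theta\in\Theta(r)$.

With Lemma 4, this shows that the posterior of $\theta$ is within $o_P(1)$, in total variation, of
$$\widetilde\Pi(d\theta)\propto1_{\Theta(r)}(\theta)\exp\big\{\langle\psi(\varepsilon),u\rangle-\tfrac I2|u|^2+R(u)\big\}\,\omega(d\theta),$$
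where
$$R(u)=\log\frac{\eta_0^n(\varepsilon-u)}{\eta_0^n(\varepsilon)}-\langle\psi(\varepsilon),u\rangle+\tfrac I2|u|^2+\log\int_{d(\eta)\le\delta}e^{D_\eta(\varepsilon)+J_\eta(u)}\,\Pi_{\mathcal H}(d\eta).$$
The gradient of $R$ is $\psi(\varepsilon-u)-\psi(\varepsilon)+Iu$ plus a weighted average of the $\nabla J_\eta(u)$.

Put $\mathsf b(t)=E\psi(\varepsilon_1-t)+It$. Apply (12), and apply Lemma 7 with $g(y,t)=\psi(y-t)-\psi(y)$. For large $c_0$ we obtain
$$\sup_{a,u}\Big|\langle a,\nabla R(u)\rangle-\sum_ia_i\mathsf b(u_i)\Big|=o_P(1).\tag{13}$$
The function $\mathsf b$ is smooth and odd, with $\mathsf b'(0)=0$. Writing $\chi=E\psi'''(\varepsilon_1)$, we have
$$\mathsf b(t)=-\chi t^3/6+O(|t|^5),\qquad\Big|\sum_ia_i\mathsf b(u_i)\Big|\le C|u|_\infty^2|u|\le Chr^3.\tag{14}$$

### 6.3 Part (a)

We have $(hr^3)^2\asymp\bar s^5(\log p)^3/n^2\to0$. Given $S_\theta=S$, the law $\widetilde\Pi$ is proportional to $e^R\mathcal N_S$ on the convex set $\{|u|\le r\}$. By (13) and (14), $R$ is $o_P(1)$-Lipschitz in $u$ there, uniformly in $S$. By Herbst's bound and Pinsker's inequality, $\widetilde\Pi(\cdot\mid S_\theta=S)$ is uniformly within $o_P(1)$ of $\mathcal N_S(\cdot\mid|u|\le r)$.

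By Lemma 4, only the models that meet $\Theta(r/2)$ matter. For these, $|X\theta_0-H_SX\theta_0|\le r/2$. For large $C_r$, Lemma 1(a) gives $\max_{|S|\le\bar s}|H_S\psi(\varepsilon)|\le Ir/4$ with high probability. The mean of $u$ under $\mathcal N_S$ then has length at most $3r/4$. Therefore
$$\mathcal N_S(|u|>r)\le16\bar s/(Ir^2)\to0.$$
Finally, the model weights of $\widetilde\Pi$ are within $o_P(1)$ of $(w_S)$ in total variation. This proves (a).

### 6.4 Part (b)

**The error density.** Take $\eta_0=\frac12\{\phi_\sigma(\cdot-\mu)+\phi_\sigma(\cdot+\mu)\}$. Then $\psi(y)=y/\sigma^2-m\tanh(my)$ with $m=\mu/\sigma^2$, and $\chi\sim2m^4$ as $\mu\to0$. Fix $\mu$ small enough that $\chi>0$.

**The design.** Let $n=3\cdot2^N$ and let $\mathsf H$ be the Sylvester–Hadamard matrix of order $2^N$. Put $z=(2,-1,-1)^T/\sqrt2$ and
$$X=[\,\mathbf 1_3\otimes\mathsf H,\ \ z\otimes\mathsf H\,].$$
Then $p=2n/3$, $X^TX=n\,\mathrm{Id}$, and $|X_{ij}|\le\sqrt2$.

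**The signal and prior.** Let $s$ be a power of two with $s^5\ell^3\asymp n^2$. Let $S_1$ and $S_2$ index the first $s$ columns of the first and second block. Let $\theta_0$ equal $1$ on $S_1$, equal $\beta=\sqrt{\ell/n}$ on $S_2$, and vanish elsewhere. Take $\lambda=\sqrt n/p$ and $\pi_p(k)\propto p^{-Ak}$, with $A$ large.

Then (A1)–(A3) and the first assumption of Theorem 3 hold, and $hr^3=O(1)$. By (13) and (14), $\sup_{a,u}|\langle a,\nabla R(u)\rangle|=O_P(1)$.

**The posterior selects $S_1$.** Since $r<\sqrt n$, every $\theta\in\Theta(r)$ has $S_\theta\supseteq S_1$.

Let $j\notin S_1$, and let $\theta\in\Theta(r/2)$ have $\theta_j=t\ne0$. Setting $\theta_j$ to zero raises $|u|^2$ by at most $\ell$, so the new point lies in $\Theta(r)$. With high probability, $\max_j|\langle X_j,\psi(\varepsilon)\rangle|\le C\sqrt{n\ell}$ and $\sup_{a,u}|\langle a,\nabla R(u)\rangle|\le\sqrt\ell$. The exponent in $\widetilde\Pi$ at $\theta$ then exceeds its value at the new point by at most
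$$C'\sqrt{n\ell}\,|t|-Int^2/2,$$
where $C'$ does not depend on $A$. Integrating over $t$ and using (4),
$$\widetilde\Pi(\theta_j\ne0,\ \theta\in\Theta(r/2))\le Cp^{-A-1}n^{C'^2/(2I)}.$$
Summing over $j$ shows that $w_{S_1}\to1$ for large $A$.

**The Gaussian approximation fails on $S_1$.** The first $s$ columns of $\mathsf H$ sum to $s$ on a fraction $1/s$ of the rows, where all their entries equal $1$. They sum to $0$ on the other rows. Let $\mathcal I$ be the corresponding $n/s$ rows of $X$, and put $a=1_{\mathcal I}\sqrt{s/n}$. This unit vector lies in the span of $X_{S_1}$.

In model $S_1$, put $t=\langle a,u\rangle$. Since the entries of $z$ sum to zero,
$$u_i=\beta s\big(t/\sqrt{s\ell}-z_{(i)}\big),\qquad i\in\mathcal I,$$
where $z_{(i)}$ runs equally often through the three entries of $z$. The cubes of these entries have mean $1/\sqrt2$, and $\beta s\to0$. By (13) and (14), uniformly over $|t|\le\ell$ and $|u|\le r$,
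$$\langle a,\nabla R(u)\rangle=\frac{\chi}{6\sqrt2}\,\frac{s^{5/2}\ell^{3/2}}{n}+o_P(1).\tag{15}$$
The leading term is bounded away from zero.

Suppose the conclusion of (a) held. Then the density of $\widetilde\Pi(\cdot\mid S_\theta=S_1)$ with respect to $\mathcal N_{S_1}$ would tend to $1$ in probability under $\mathcal N_{S_1}$. The same would hold under the translate of $\mathcal N_{S_1}$ by $u\mapsto u+a$, because that translate is contiguous to it.

So for $u$ drawn from $\mathcal N_{S_1}$, both $u$ and $u+a$ would lie in the ball of radius $r$ with high probability, and $R(u+a)-R(u)\to0$. But $t=O_P(1)$ under $\mathcal N_{S_1}$, so this contradicts (15). ∎
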